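\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newfont{\cyrr}{wncyr10}
\def\Sha{\mbox{\cyrr Sh}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\maps}{\longrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}

\title{Kurihara's Theorem for Radical Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

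\begin{abstract}
Let $E/\Q$ be an elliptic curve that is supersingular at a prime $p\geq5$, and let $m$ be exactly divisible by $p$. We study $E$ over the fields $\Q(m^{1/p^n})$, whose Galois closures have non-abelian wild inertia at $p$. Under hypotheses over $\Q(\mu_p)$ and $\Q(m^{1/p})$, we show that $E$ has finitely many points in the whole tower, and that the $p$-part of its Tate--Shafarevich group in the $n$-th layer has order $p^{s_n}$ with $s_n=\lfloor p^{n+1}/(p^2-1)\rfloor+\lceil n/2\rceil$. Given the hypotheses over $\Q(\mu_p)$, the remaining one holds for infinitely many $m$. The proof rests on a periodicity theorem for Selmer groups which applies to curves of any rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve and let $p$ be an odd prime of good supersingular reduction. Suppose that the $p$-Selmer group of $E$ over $\Q$ vanishes and that $p\nmid\Tam(E/\Q)$. Then $E$ has rank zero over every layer $\Q_n$ of the cyclotomic $\Zp$-extension, and
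\begin{equation}
\label{eqn:kurihara}
\ord_p\#\Sha(E/\Q_n)[p^\infty]=\left\lfloor\frac{p^{n+1}}{p^2-1}\right\rfloor-\left\lceil\frac n2\right\rceil .
\end{equation}
This is Kurihara's theorem \cite{Kurihara}, in the algebraic form given to it by Pollack \cite{Pollack}. It has since been extended to arbitrary curves over $\Q$ for large $n$ \cite{Kobayashi,PR,Sprung}, to other $\Zp$-extensions \cite{IP}, to abelian varieties of ${\rm GL}_2$-type \cite{IL} and to CM curves with bad reduction \cite{FL}. In all of this work the tower is abelian.

The first test case for non-abelian Iwasawa theory is the tower of radical fields $\Q(m^{1/p^n})$. At ordinary primes, Selmer groups along this tower have been studied extensively (see \cite{CFKS,DT,Dokchitser,HV}). At supersingular primes, Lei and Zerbes \cite{LZ} have defined signed Selmer groups over $p$-adic Lie extensions. However, we know of no analogue of (\ref{eqn:kurihara}) in a tower with non-abelian wild inertia at $p$. In this paper we prove one.

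We first set up notation. Call a positive integer $m$ \emph{admissible} if $\ord_p(m)=1$ and $E(\Q_\ell(\mu_p))[p]=0$ for each prime $\ell\neq p$ dividing $m$. For instance, $m=p$ is admissible. Choose compatible systems $\alpha_n$ of $p^n$-th roots of $m$ and $\zeta_n$ of primitive $p^n$-th roots of unity. Set $K_n=\Q(\alpha_n)$, $K_\infty=\bigcup K_n$, $F=\Q(\mu_p)$ and $\phi_n=p^{n-1}(p-1)$.

\begin{thm}
\label{thm:main}
Let $E/\Q$ have good supersingular reduction at $p\geq5$ and let $m$ be admissible. Assume that
\begin{enumerate}
\item $E(F)$ is finite and $\Sha(E/F)[p]=0$,
\item $p\nmid\Tam(E/F)$,
\item $E(K_1)$ is finite and $\#\Sha(E/K_1)[p^\infty]=p^2$.
\end{enumerate}
Then $E(K_\infty)$ is finite, and for all $n\geq0$ the group $\Sha(E/K_n)[p^\infty]$ is finite with
$$
\ord_p\#\Sha(E/K_n)[p^\infty]=\left\lfloor\frac{p^{n+1}}{p^2-1}\right\rfloor+\left\lceil\frac n2\right\rceil .
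$$
\end{thm}

We will see that the first two hypotheses force the $p^\infty$-Selmer group over $K_1$ to have order at least $p^2$. So the third asks that this group be as small as possible. This can always be arranged by varying $m$.

\begin{thm}
\label{thm:exist}
Let $E/\Q$ have good supersingular reduction at $p\geq5$ and satisfy hypotheses (1) and (2). Then there are infinitely many admissible $m$, free of $p$-th powers, for which (3) holds. The conclusions of Theorem \ref{thm:main} hold for all of them.
\end{thm}

\begin{remark}
An example is $E=X_0(14)$ with $p=5$. Its reduction types are ${\rm I}_6$ and ${\rm I}_3$, so (2) holds. Its plus modular symbols at $0,\frac15,\frac25$ are $\frac16,\frac23,-\frac56$. Its minus symbol is a $5$-adic unit at $\frac15$ and is zero at $\frac25$. Hence Kobayashi's plus $5$-adic $L$-function is a unit on all four branches. The $5$-adic representation of $E$ is surjective, so the plus Selmer group over $\Q(\mu_{5^\infty})$ vanishes by \cite[Theorem 4.1]{Kobayashi} and \cite{KO}. This gives (1).
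\end{remark}

Theorem \ref{thm:main} comes from a result in which nothing is assumed about the rank of $E$. For $n\geq1$ and $a\in\Z$, the group
$$
I_n^a=(\zeta_n-1)^a\,\Z[\zeta_n]\,\alpha_n\subset\overline\Q
$$
is a Galois-stable lattice of rank $\phi_n$. Let $A_n^a=\Hom(I_n^a,E)$ be the associated twist of $E^{\phi_n}$ over $\Q$. Then $A_n^0$ is the kernel of the trace map between the Weil restrictions of $E$ from $K_n$ and from $K_{n-1}$. For $k\geq0$, restriction gives an isogeny $A_n^a\to A_n^{a+k}$. We write $\Sel$ for $p^\infty$-Selmer groups, and $\Sha_0$ for the quotient of $\Sel$ by its maximal divisible subgroup.

\begin{defn}
The layer $n\geq1$ is \emph{shallow} if there is an integer $k\geq0$ with $k+1\leq(1-\frac1p)\phi_n$ such that $\Sel(A_n^a)\to\Sel(A_n^{a+k})$ is zero for all $a$.
\end{defn}

Since $I_n^{a+\phi_n}=pI_n^a$, this is a condition on finitely many abelian varieties.

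\begin{thm}
\label{thm:period}
Let $E/\Q$ have good reduction at an odd prime $p$ with $a_p=0$. Assume that $p\nmid\Tam(E/F)$ and that $m$ is admissible.
\begin{enumerate}
\item If $n$ is shallow then so is $n+2$, and $\Sel(A_{n+2}^a)\cong\Sel(A_n^a)$ is finite for all $a$.
\item Suppose that $n_0$ and $n_0+1$ are shallow. Then $E(K_\infty)$ is finitely generated, the corank $r$ of $\Sel(E/K_n)$ is constant for $n\geq n_0-1$, and for $n\geq n_0$
$$
\ord_p\frac{\#\Sha_0(E/K_n)}{\#\Sha_0(E/K_{n-1})}=\frac{p^n-(-1)^n}{p+1}+\lambda_n-r ,
$$
where $\lambda_n=\ord_p\#\Sel(A_n^0)$ depends only on the parity of $n$.
\end{enumerate}
\end{thm}

\begin{remark}
We do not obtain a formula for every pair $(E,m)$: some hypothesis at a finite layer is always used. Nor do we treat the whole Galois closure of $K_\infty$, which also involves twists of the $A_n^a$ by cyclotomic characters of conductor greater than $p^n$. The proof of Theorem \ref{thm:main} uses the inequality $\frac{p+1}2\leq\frac{(p-1)^2}p$, and we make no claim about it for $p=3$.
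\end{remark}

In \cite{Pollack}, the dual Selmer group is written as a quotient of a commutative group ring by means of Kobayashi's local points, and is then evaluated at characters. In our tower the new part of the $n$-th layer is one irreducible representation of dimension $\phi_n$, so we proceed differently. For small $k$, the kernel of $A_n^a\to A_n^{a+k}$ is a Galois module that does not depend on $n$. Our main observation is that the local condition at $p$ on this module depends only on the parity of $n$. The reason is that, modulo logarithms of points of $\hat E$, an element $x$ of valuation slightly less than $1/(p^2-1)$ is congruent to $x^{p^2}/p$. The map $x\mapsto x^{p^2}/p$ carries layer $n+2$ to layer $n$.

Several of our tools are borrowed. The use of Honda theory follows Kobayashi \cite{Kobayashi}, and comparing layers by $p$-th powers is the idea behind the field of norms \cite{Wintenberger}. The comparison of twists of $E$ through a common finite Galois module is due to Mazur and Rubin \cite{MR}. Arguments with isotropic lines appear in \cite{KMR,PoonenRains}. Theorem \ref{thm:period} is similar in spirit to Fukuda's stabilization theorem for class groups \cite{Fukuda}. The proof of Theorem \ref{thm:exist} is a governing field argument of the kind used in \cite{Smith}.

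The paper is arranged as follows. Section \ref{sec:selmer} collects what we need about Selmer groups of twists, and section \ref{sec:formal} determines the local points of the $A_n^a$. In section \ref{sec:period} we prove Theorem \ref{thm:period}. Theorem \ref{thm:main} is deduced in section \ref{sec:main} from a study of the first two layers, and the last section contains the proof of Theorem \ref{thm:exist}.

\section{Selmer groups}
\label{sec:selmer}

From now on we work under the hypotheses of Theorem \ref{thm:period}. Note that $a_p=0$ is automatic for supersingular $p\geq5$. Fix an embedding $\overline\Q\subset\overline\Q_p$. Let $L=K_\infty(\mu_{p^\infty})$, $G=\Gal(L/\Q)$ and $\LL=L\Qp$. As $\Qp(\alpha_1)/\Qp$ is not Galois, $m$ is not a $p$-th power in $\Qp(\mu_{p^\infty})$. Hence $G=\Gal(\LL/\Qp)$.

Inertia at $p$ acts on $E[p]$ through the two fundamental characters of level two, which have order $p^2-1$. Since $L/F$ is pro-$p$, it follows that
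\begin{equation}
\label{eqn:notors}
E(\LL)[p]=0 .
\end{equation}
Let $\omega$ be the mod $p$ cyclotomic character and write $M(j)=M\otimes\omega^j$. For a finite Galois module $C$, let $C^*$ be its Cartier dual, and let $R(C)\subseteq H^1(\Q,C)$ be the group of classes that are unramified away from $p$.

For a $G$-lattice $I$, let $E_I=\Hom(I,E)$. This is an abelian variety over $\Q$, and its dual $E_I^t$ corresponds to the dual lattice (see \cite{MRS}). Let $I'$ be a $G$-lattice with $pI\subseteq I'\subseteq I$. The isogeny $\psi:E_I\to E_{I'}$ has kernel $C=\Hom(I/I',E[p])$, whose composition factors are of the form $E[p](j)$. Let
$$
W\cong E_{I'}(\Qp)/\psi E_I(\Qp)
$$
be the image of the Kummer map in $H^1(\Qp,C)$.

\begin{lemma}
\label{lemma:kernel}
For $\ell\neq p$, the Kummer image in $H^1(\Q_\ell,C)$ is the unramified subgroup. Consequently
$$
\Sel(E_I)[\psi]=\{z\in R(C):z_p\in W\}.
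$$
\end{lemma}

\begin{proof}
If $\ell\mid m$ then neither $C$ nor $C^*$ has invariants over $\Q_\ell$, and so $H^1(\Q_\ell,C)=0$.

Suppose that $\ell\nmid m$. The localization $L_w$ of $L$ above $\ell$ is the unramified $\Zp$-extension of $\Q_\ell(\mu_p)$. The component group of $E$ has no $p$-torsion over $\Q_\ell(\mu_p)$, and hence none over $L_w$. Also, the maximal unramified extension of $L_w$ has degree prime to $p$. Therefore $D=E(L_w)[p^\infty]$ is divisible. On $E_I(L_w)[p^\infty]=\Hom(I,D)$ the map ${\rm Frob}_\ell-1$ has finite kernel, so it is surjective. Thus $H^1(\Q_\ell,E_I[p^\infty])$ injects into $H^1(L_w,E_I[p^\infty])$. So does $H^1(L_w,C)$, since $\Hom(I,D)\to\Hom(I',D)$ is surjective. The Kummer image is the kernel of $H^1(\Q_\ell,C)\to H^1(\Q_\ell,E_I[p^\infty])$. It therefore consists of the classes that die over $L_w$, and these are the unramified ones.

By (\ref{eqn:notors}), $\Sel(E_I)[\psi]$ is the Selmer group of the isogeny $\psi$. This gives the last statement.
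\end{proof}

The next formula is a form of the Cassels--Tate theorem on isogenies (compare \cite[I.7]{Milne}). Write $D(X)$ for the maximal divisible subgroup of $\Sel(X)$.

\begin{prop}
\label{prop:isog}
We have
$$
\frac{\#\Sha_0(E_{I'})}{\#\Sha_0(E_I)}=\frac{\#(I/I')}{\#W}\cdot\frac{\#D(E_I)[\psi]}{\#D(E_{I'}^t)[\psi^t]} .
$$
\end{prop}

\begin{proof}
The local conditions for $\psi$ and $\psi^t$ are exact annihilators of each other. By Lemma \ref{lemma:kernel}, only $p$ and $\infty$ contribute to the Greenberg--Wiles formula \cite[8.7.9]{NSW}. Complex conjugation has eigenvalues $1$ and $-1$ on $E[p]$, so $\#C(\R)=\#(I/I')$. Thus
$$
\frac{\#\Sel(E_I)[\psi]}{\#\Sel(E_{I'}^t)[\psi^t]}=\frac{\#W}{\#(I/I')} .
$$
As $\psi$ maps $D(E_I)$ onto $D(E_{I'})$, we have $\#\Sel(E_I)[\psi]=\#D(E_I)[\psi]\cdot\#\Sha_0(E_I)[\psi]$, and likewise for $\psi^t$. Finally, the Cassels--Tate pairing makes $\Sha_0(E_{I'}^t)[\psi^t]$ dual to the cokernel of $\Sha_0(E_I)\to\Sha_0(E_{I'})$.
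\end{proof}

Let $U(j)\subset H^1(\Qp,E[p](j))$ be the space of classes whose restriction to $\Qp(\mu_p)$ comes from a point of $E$. The ambient space has dimension $2$. The subspace $U(j)$ is a line, since $\hat E(\Qp(\mu_p))$ is free of rank one over $\Zp[\Gal(F/\Q)]$.

Call a finite $\Fp[G_\Q]$-module $Q$ \emph{allowed} if its composition factors are powers of $\omega$ and it is unramified at each $\ell\neq p$ with $E(\Q_\ell(\mu_p))[p]\neq0$.

\begin{prop}
\label{prop:relaxed}
Assume that $\Sel(E/F)=0$.
\begin{enumerate}
\item No non-zero class in $R(E[p](j))$ localizes into $U(j)$.
\item Let $Q$ be allowed and $C=E[p]\otimes Q$. Then $\dim R(C)=\dim Q$ and $R(C)$ injects into $H^1(\Qp,C)$. Its image is the exact annihilator of the image of $R(C^*)$.
\item The functor $Q\mapsto R(E[p]\otimes Q)$ is exact on allowed modules.
\end{enumerate}
\end{prop}

\begin{proof}
Restriction to $F$ is injective. Since $p\nmid\Tam(E/F)$, it sends a class as in part 1 into the $p$-Selmer group of $E/F$. This proves part 1.

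Tensor a short exact sequence of allowed modules with $E[p]$. At each $\ell\neq p$, either the resulting sequence splits over inertia or all of its local cohomology groups vanish. With (\ref{eqn:notors}), this shows that the functor in part 3 is left exact. By part 1 and induction on $\dim Q$, the group $R(C)$ injects into $H^1(\Qp,C)$, and the same is true for $C^*$. The Greenberg--Wiles formula then gives
$$
\dim R(C)=\dim H^1(\Qp,C)-\dim C(\R)=2\dim Q-\dim Q .
$$
The images of $R(C)$ and $R(C^*)$ are orthogonal by global reciprocity. The remaining assertions follow by counting dimensions.
\end{proof}

\section{Formal groups}
\label{sec:formal}

Normalize the valuation $v$ on $\LL$ by $v(p)=1$ and put
$$
c=\frac1{p^2-1}.
$$
The value group of $\LL$ is $\frac1{p-1}\Z[\frac1p]$, which does not contain $c$. Since $a_p=0$, the formal group $\hat E/\Zp$ has Honda type $t^2+p$. By Honda's theory (see \cite{Honda} and \cite[\S8]{Kobayashi}), we may choose its coordinate so that its logarithm is
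$$
\log(X)=\sum_{i\geq0}(-1)^i\frac{X^{p^{2i}}}{p^i}.
$$
By (\ref{eqn:notors}), $\log$ maps $\hat E(\LL)$ isomorphically onto a $\Zp[G]$-submodule $N$ of $\LL$. Taking invariants, we have $N\cap k=\log\hat E(k)$ for each finite extension $k$ of $\Qp$ in $\LL$. On the set $\{x\in k:v(x)>c\}$ the map $x\mapsto\log(x)-x$ is a contraction. Hence $\log$ is a bijection of this set, and
\begin{equation}
\label{eqn:disc}
v(x)>c\implies x\in N .
\end{equation}
The Kummer map gives a homomorphism with kernel $N$,
$$
\kappa:\LL\maps\LL/N=E(\LL)\otimes\Qp/\Zp\subseteq\mathcal H:=H^1(\LL,E[p^\infty]).
$$

Let $k_n=\Qp(\alpha_n)$ and let $V_n$ be the kernel of the trace from $k_n$ to $k_{n-1}$. It has as a basis the $\alpha_n^j$ with $0<j<p^n$ and $p\nmid j$. Evaluation at $\alpha_n$ identifies $\Hom_G(I_n^0\otimes\Q,\LL)$ with $V_n$. The homomorphism $f_w$ attached to $w=\sum y_j\alpha_n^j\in V_n$ satisfies
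\begin{equation}
\label{eqn:fw}
f_w\big((\zeta_n-1)^b\alpha_n\big)=\sum_j y_j(\zeta_n^j-1)^b\alpha_n^j\qquad(b\in\Z).
\end{equation}
The non-zero terms of this sum have distinct valuations, so the sum has valuation $v(w)+b/\phi_n$.

By (\ref{eqn:notors}), restriction to $\LL$ identifies $H^1(\Qp,A_n^a[p^\infty])$ with $\Hom_G(I_n^a,\mathcal H)$. The logarithm identifies the pro-$p$ part of $A_n^a(\Qp)$ with the lattice
$$
\Lambda_n^a=\{w\in V_n:f_w(I_n^a)\subseteq N\},
$$
and the image of $A_n^a(\Qp)\otimes\Qp/\Zp$ in $\Hom_G(I_n^a,\mathcal H)$ consists of the maps $\kappa\circ f_w$ with $w\in V_n$. To compute $\Lambda_n^a$, we approximate $\zeta_n-1$ in a smaller field.

\begin{lemma}
\label{lemma:theta}
There is $\theta\in k_n(\mu_p)$ with $\theta^{p^{n-1}}\in\Qp(\mu_p)$ such that, for all $j$ prime to $p$,
$$
v\left(\frac{\zeta_n^j-1}{j\theta}-1\right)\geq\frac1{\phi_n}.
$$
\end{lemma}

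\begin{proof}
Take $\theta=u(\zeta_1-1)\alpha_n^{-s}$ with $s=(p^n-p)/(p-1)$ and $u\in\Zp^\times$. Then $\theta^{p^{n-1}}$ is a uniformizer of $\Qp(\mu_p)$, and we choose $u$ so that $\theta^{p^{n-1}}/(\zeta_1-1)\equiv1\pmod{\zeta_1-1}$. Let $y=(\zeta_n-1)/\theta$. Since $(\zeta_n-1)^{p^{n-1}}\equiv\zeta_1-1\pmod p$, we get $v(y^{p^{n-1}}-1)\geq1/(p-1)$. As $(y-1)^{p^{n-1}}\equiv y^{p^{n-1}}-1\pmod p$, this gives $v(y-1)\geq1/\phi_n$. Finally, $(\zeta_n^j-1)/(\zeta_n-1)\equiv j\pmod{\zeta_n-1}$.
\end{proof}

\begin{prop}
\label{prop:lattice}
For all $n\geq1$ and $a\in\Z$,
$$
\Lambda_n^a=\{w\in V_n:v(w)+a/\phi_n>c\}\quad\text{and}\quad[\Lambda_n^{a+1}:\Lambda_n^a]=p .
$$
\end{prop}

\begin{proof}
If $v(w)+a/\phi_n>c$ then $w\in\Lambda_n^a$ by (\ref{eqn:disc}) and (\ref{eqn:fw}). Otherwise there is $b\geq a$ for which the element $x$ in (\ref{eqn:fw}) has $c-1/\phi_n<v(x)<c$. We must show that $x\notin N$. Put
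$$
x'=\sum_j y_j(j\theta)^b\alpha_n^j\in k_n(\mu_p).
$$
By Lemma \ref{lemma:theta} we have $v(x-x')>c$, so it suffices to show that $x'\notin N$.

The field $k_n(\mu_p)$ has ramification index $e=(p-1)p^n$, and $e\,v(x')=e\,v(w)+pb$ is prime to $p$. Suppose that $x'=\log(y)$ with $y\in\hat E(k_n(\mu_p))$. Then $v(y)<c$. The valuations $p^{2i}v(y)-i$ of the terms of $\log(y)$ are distinct, since $v(y)\in\frac1e\Z$. As $v(y)<c$, the smallest of them has $i\geq1$. Hence $p$ divides $e\,v(x')$, which is a contradiction.

Thus $\Lambda_n^a$ is spanned by the $\alpha_n^j$ with $j\in\Z$ prime to $p$ and $j/p^n+a/\phi_n>c$. Setting $i=(p-1)j+pa$, we see that $\ord_p[\Lambda_n^{a+1}:\Lambda_n^a]$ is the number of integers $i$ with
\begin{equation}
\label{eqn:range}
\frac{p^n}{p+1}-p<i<\frac{p^n}{p+1},\qquad p\nmid i,\qquad i\equiv a\pmod{p-1}.
\end{equation}
The interval contains $p$ consecutive integers. The largest is congruent to $0$ or $-1$ modulo $p$, according as $n$ is odd or even. So the multiple of $p$ lies at one end, and the other $p-1$ integers represent each class modulo $p-1$ once.
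\end{proof}

Put $\delta_n=(p^n-(-1)^n)/(p+1)$. For $n\geq0$ we have
\begin{equation}
\label{eqn:delta}
\delta_n=\lfloor p^{n+1}c\rfloor-\lfloor p^nc\rfloor\quad\text{and}\quad\delta_n+\delta_{n+1}=p^n .
\end{equation}

\begin{lemma}
\label{lemma:index}
The index of $\log\hat E(k_{n-1})\oplus\Lambda_n^0$ in $\log\hat E(k_n)$ is $p^{\delta_{n-1}}$.
\end{lemma}

\begin{proof}
Let $\mathfrak m_n$ be the maximal ideal of $k_n$. The logarithm is injective and maps $\hat E(\mathfrak m_n^i)$ onto $\mathfrak m_n^i$ for large $i$. So $\log\hat E(k_n)$ and $\mathfrak m_n$ have the same volume, and similarly for $n-1$. Since $\mathfrak m_n=\mathfrak m_{n-1}\oplus(\mathfrak m_n\cap V_n)$, the index equals $[\mathfrak m_n\cap V_n:\Lambda_n^0]$. By Proposition \ref{prop:lattice}, its valuation is the number of $j$ prime to $p$ with $0<j<p^nc$. This number is $\lfloor p^nc\rfloor-\lfloor p^{n-1}c\rfloor$.
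\end{proof}

\section{Periodicity}
\label{sec:period}

For $g\in G$, define $\chi(g)\in\Zp^\times$ and $\beta(g)\in\Zp$ by $g\zeta_n=\zeta_n^{\chi(g)}$ and $g\alpha_n=\zeta_n^{\beta(g)}\alpha_n$. Let $g$ act on $\Fp((X))$ by
$$
f(X)\longmapsto(1+X)^{\beta(g)}f\big((1+X)^{\chi(g)}-1\big),
$$
and set
$$
Q(a,k)=X^a\Fp[[X]]/X^{a+k}\Fp[[X]],\qquad C(a,k)=\Hom(Q(a,k),E[p]).
$$
For $0\leq k\leq\phi_n$, the rule $X^b\mapsto(\zeta_n-1)^b\alpha_n$ identifies $Q(a,k)$ with $I_n^a/I_n^{a+k}$. Thus the kernel of $A_n^a\to A_n^{a+k}$ is $C(a,k)$, whatever the value of $n$. The Kummer image for this isogeny is
$$
W_n(a,k)=\{\kappa\circ f_w:w\in\Lambda_n^{a+k}\}\subseteq\Hom_G(Q(a,k),\mathcal H)=H^1(\Qp,C(a,k)),
$$
and it has dimension $k$ by Proposition \ref{prop:lattice}. By Lemma \ref{lemma:kernel}, the kernel of $\Sel(A_n^a)\to\Sel(A_n^{a+k})$ is
$$
S_n(a,k)=\{z\in R(C(a,k)):z_p\in W_n(a,k)\}.
$$
So this kernel depends on $n$ only through $W_n(a,k)$. The following proposition is the central point of the paper.

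\begin{prop}
\label{prop:period}
If $n\geq1$ and $k\leq(1-\frac1p)\phi_n$, then $W_{n+2}(a,k)=W_n(a,k)$ for all $a$. Hence $S_{n+2}(a,k)=S_n(a,k)$.
\end{prop}

\begin{proof}
For $j\in\Z$ prime to $p$, let $w=\alpha_{n+2}^j$ and $w'=\alpha_n^j/p$. The elements (\ref{eqn:fw}) attached to $w$ and $w'$ are
$$
x_b=(\zeta_{n+2}^j-1)^b\alpha_{n+2}^j\quad\text{and}\quad x_b'=(\zeta_n^j-1)^b\alpha_n^j/p .
$$
Since $p^2c=c+1$, we have
\begin{equation}
\label{eqn:scale}
c-v(x_b')=p^2\big(c-v(x_b)\big).
\end{equation}
Taking $b=a+k$ shows that $w\in\Lambda_{n+2}^{a+k}$ if and only if $w'\in\Lambda_n^{a+k}$, and such elements span these two lattices. It therefore suffices to prove that $x_b\equiv x_b'\pmod N$ for such $j$ and for $a\leq b<a+k$.

In this range $c-v(x_b')<k/\phi_n\leq1-\frac1p$. By (\ref{eqn:scale}) we get $v(x_b)>c-p^{-2}+p^{-3}>p^{-3}$. Thus $\log(x_b)$ is defined, and its terms with $i\geq2$ have valuation greater than $p^{2i-3}-i\geq1$. By (\ref{eqn:disc}),
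$$
x_b\equiv x_b^{p^2}/p\pmod N .
$$

If $\xi$ is a root of unity of order $p^s$ with $s\geq2$, then $(\xi-1)^p-(\xi^p-1)$ is divisible by $p(\xi-1)$. Hence
$$
v\left(\frac{(\xi-1)^p}{\xi^p-1}-1\right)\geq1-\frac{p-1}{\phi_s}\geq1-\frac1p .
$$
Applying this twice gives $x_b^{p^2}/p=x_b'y$ with $v(y-1)\geq1-\frac1p$. So $v(x_b^{p^2}/p-x_b')>c$, and (\ref{eqn:disc}) finishes the proof.
\end{proof}

We next relate $A_n^0$ to the curve itself.

\begin{prop}
\label{prop:step}
Suppose that $\Sel(A_n^0)$ is finite. Then $\#\Sel(A_n^a)$ is independent of $a$. Moreover, $\Sel(E/K_n)$ and $\Sel(E/K_{n-1})$ have the same corank $r$, and
$$
\frac{\#\Sha_0(E/K_n)}{\#\Sha_0(E/K_{n-1})}=p^{\delta_n-r}\,\#\Sel(A_n^0).
$$
\end{prop}

\begin{proof}
Coranks are invariant under isogeny. For $A_n^a\to A_n^{a+1}$ we have $\#(I/I')=\#W=p$, so the first claim follows from Proposition \ref{prop:isog}.

Let $B_n$ be the Weil restriction of $E$ from $K_n$ to $\Q$, and let $\psi:B_{n-1}\times A_n^0\to B_n$ be the sum of the two inclusions. This is an isogeny with kernel $B_{n-1}[p]$, which gives the claim on coranks. Here $\#(I/I')=p^{p^{n-1}}$, and $\#W=p^{\delta_{n-1}}$ by Lemma \ref{lemma:index}. By (\ref{eqn:delta}), their ratio is $p^{\delta_n}$. On divisible subgroups, $\psi$ is the restriction map $D(B_{n-1})\to D(B_n)$. It is injective by (\ref{eqn:notors}), and hence is an isomorphism. Also, $\psi^t$ is corestriction, and the composite of the two maps is $p$. So $\#D(B_n)[\psi^t]=p^r$. Now apply Proposition \ref{prop:isog}.
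\end{proof}

Define the \emph{depth} of $z\in\Sel(A_n^a)$ to be the least $d\geq0$ such that $z$ dies in $\Sel(A_n^{a+d})$. It is finite, because $A_n^a\to A_n^{a+\phi_n}\cong A_n^a$ is multiplication by $p$.

\begin{proof}[Proof of Theorem \ref{thm:period}]
Let $n$ be shallow, with $k$ as in the definition. Then $S_n(a,k+1)=S_n(a,k)$ for all $a$. By Proposition \ref{prop:period} the same holds for $n+2$. If some $z\in\Sel(A_{n+2}^a)$ had depth $d>k$, its image in $\Sel(A_{n+2}^{a+d-k-1})$ would have depth exactly $k+1$, which is impossible. So $n+2$ is shallow and
$$
\Sel(A_{n+2}^a)=S_{n+2}(a,k)=S_n(a,k)=\Sel(A_n^a).
$$
This group is finite, which proves part 1.

Apart from finite generation, part 2 now follows from Proposition \ref{prop:step}. Since $K_\infty$ is totally ramified at $p$ and (\ref{eqn:notors}) holds, the torsion subgroup of $E(K_\infty)$ injects into $E(\Fp)$. Choose $n\geq n_0$ such that $E(K_n)$ contains this subgroup, and let $P\in E(K_{n'})$ with $n'\geq n$. The groups $A_i^0(\Q)$ are finite for $i>n$, so a multiple of $P$ lies in $E(K_n)$. Then $p^{n'-n}P-\Tr_{K_{n'}/K_n}P$ is torsion, and so $p^{n'-n}P\in E(K_n)$. By (\ref{eqn:notors}), $P$ is fixed by $\Gal(L/K_n)$. Thus $E(K_\infty)=E(K_n)$.
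\end{proof}

\section{Main argument}
\label{sec:main}

For the rest of the paper we assume that $p\geq5$ and that hypotheses (1) and (2) of Theorem \ref{thm:main} hold. Thus $\Sel(E/F)=0$. Note that $C(a,1)=E[p](-a)$. We begin with the second layer, where no further hypothesis is needed.

\begin{lemma}
\label{lemma:even}
We have $\Sel(A_2^a)=0$ for all $a$.
\end{lemma}

\begin{proof}
The line $W_2(a,1)$ is spanned by the map sending $X^a$ to $\kappa(x)$, where $x=(\zeta_2^j-1)^a\alpha_2^j$ and $i=(p-1)j+pa$ satisfies (\ref{eqn:range}). For $n=2$ this forces $i\geq1$, and so $v(x)>0$. By Lemma \ref{lemma:theta}, $x$ is congruent modulo $N$ to $x'=(j\theta)^a\alpha_2^j$, and $x'^{\,p^2}\in\Qp(\mu_p)$. Hence $\log(x')-x'\in\Qp(\mu_p)$, and so $\kappa(x)\in\kappa(\Qp(\mu_p))$. This says that $W_2(a,1)=U(-a)$.

By Proposition \ref{prop:relaxed}, $S_2(a,1)=0$ for all $a$. An element of $\Sel(A_2^a)$ of depth $d>0$ would give a non-zero element of $S_2(a+d-1,1)$, so there is none.
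\end{proof}

The first layer behaves differently. Call $a$ \emph{degenerate} if $S_1(a,1)\neq0$. In that case $S_1(a,1)=R(E[p](-a))$ has order $p$. Let $h=(p-1)/2$.

\begin{lemma}
\label{lemma:odd}
Every multiple of $h$ is degenerate.
\end{lemma}

\begin{proof}
Let $h\mid a$. Then $C=E[p](-a)$ is self-dual under the Weil pairing, and the cup product is a non-degenerate symmetric form on the plane $H^1(\Qp,C)$. Such a form has at most two isotropic lines. The line $U(-a)$ is isotropic. By Proposition \ref{prop:relaxed}, the image of $R(C)$ is a second isotropic line. So it suffices to show that $W_1(a,1)$ is isotropic and different from $U(-a)$.

The form $(y\alpha_1,y'\alpha_1)\mapsto\Tr_{F/\Q}(y\overline{y'})$ is $G$-invariant, and under it the dual of $I_1^b$ is $I_1^{-b-p+2}$. So the dual of $A_1^a\to A_1^{a+1}$ is $A_1^{-a-p+1}\to A_1^{-a-p+2}$. As $-a-p+1\equiv a\pmod{p-1}$, these two isogenies are isomorphic. Hence $W_1(a,1)$ is its own annihilator.

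The line $W_1(a,1)$ is spanned by the map sending $X^a$ to $\kappa(x)$, where $x\in k_1(\mu_p)$ has valuation $i/(p(p-1))$ and $i$ satisfies (\ref{eqn:range}). For $n=1$ this forces $i<0$. Let $\mathcal O\supset\mathcal O_0$ be the rings of integers of $k_1(\mu_p)$ and $\Qp(\mu_p)$. Then $\mathcal O=\mathcal O_0[\pi]$ with $\pi=(\zeta_1-1)/\alpha_1$, and $\pi^p\in\mathcal O_0$. So for $y\in\mathcal O$ we have $y^p\in\mathcal O_0+p\mathcal O$, and then $y^{p^s}\in\mathcal O_0+p^s\mathcal O$ for all $s$. Hence
$$
N\cap k_1(\mu_p)\subseteq\Qp(\mu_p)+\mathcal O .
$$
If $W_1(a,1)=U(-a)$, it follows that $x\in\Qp(\mu_p)+\mathcal O$. As $v(x)<0$, this puts $v(x)$ in $\frac1{p-1}\Z$, contradicting $p\nmid i$.
\end{proof}

In particular $\Sel(A_1^0)\neq0$. Since $\delta_1=1$ and $\Sel(E/\Q)=0$, Proposition \ref{prop:step} shows that $\Sel(E/K_1)$ is either infinite or of order $p\cdot\#\Sel(A_1^0)\geq p^2$. Therefore
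\begin{equation}
\label{eqn:three}
\text{hypothesis (3) holds if and only if }\#\Sel(A_1^0)=p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (\ref{eqn:three}) and Proposition \ref{prop:step}, each $\Sel(A_1^a)$ has order $p$. By Lemma \ref{lemma:odd}, the map $\Sel(A_1^a)\to\Sel(A_1^{a+1})$ is then zero whenever $h\mid a$. Any $h$ consecutive integers include a multiple of $h$, so $\Sel(A_1^a)\to\Sel(A_1^{a+h})$ is zero for all $a$. Since $p\geq5$, we have $h+1\leq(p-1)^2/p$. Thus the layer $1$ is shallow. The layer $2$ is shallow by Lemma \ref{lemma:even}.

Theorem \ref{thm:period} now applies with $n_0=1$ and $r=0$, and with $\lambda_n$ equal to $1$ for odd $n$ and $0$ for even $n$. Hence $E(K_\infty)$ and all of the groups $\Sel(E/K_n)$ are finite. By (\ref{eqn:delta}),
\[
\ord_p\#\Sha(E/K_n)[p^\infty]=\sum_{i=1}^n(\delta_i+\lambda_i)=\lfloor p^{n+1}c\rfloor+\left\lceil\frac n2\right\rceil .\qedhere
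\]
\end{proof}

\section{Auxiliary primes}

We will describe hypothesis (3) in terms of a polynomial in the exponents of $m$, and then show that this polynomial is not zero.

Let $\Sigma$ be the set of primes $\ell\equiv1\pmod{p^2}$ of good reduction whose Frobenius acts on $E[p]$ by $-1$. The inertia group of $\Qp(\mu_{p^2},p^{1/p})$ acts on $E[p]$ through the norm one subgroup of ${\bf F}_{p^2}^\times$. So there is $\iota\in G_\Q$ that fixes $\Q(\mu_{p^2},p^{1/p})$ and acts on $E[p]$ by $-1$. In particular, $\Sigma$ is infinite.

For $x=(x_\ell)\in\bigoplus_{\ell\in\Sigma}\Fp$, put $m(x)=p\prod\ell^{x_\ell}$, taking $0\leq x_\ell<p$. This integer is admissible. Fix a root $p^{1/p}$, and let $\ell^{1/p}$ be the $p$-th root of $\ell$ that lies in $\Qp$. Let $\beta_p$ and $\beta_\ell$ be the resulting Kummer cocycles with values in $\Fp(1)$. The cocycle of $m(x)$ is then $\beta_x=\beta_p+\sum x_\ell\beta_\ell$. Each $\beta_\ell$ vanishes on $G_{\Qp}$. So over $\Qp$ the abelian varieties $A_1^a$ are independent of $x$, and therefore so is the set of degenerate integers.

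Fix consecutive degenerate integers $a<a'$ and let $k=a'-a$. By Lemma \ref{lemma:odd}, they lie in one interval $[ih,(i+1)h]$. Hence
\begin{equation}
\label{eqn:gap}
k\leq h\quad\text{and}\quad a+a'\not\equiv0\pmod{p-1}.
\end{equation}
Let $C_x$ be the module $C(a,k+1)$ attached to $m(x)$. Let $t$ be the series for the usual logarithm of $1+X$, truncated below degree $p$. The substitution $X\mapsto(1+X)^{\chi(g)}-1$ multiplies $t$ by $\omega(g)$ modulo $X^p$. Using the pairing that sends $(f,f')$ to the constant term of $f(t)f'(-t)$, we obtain
$$
C_x=M\otimes\Fp[t]/(t^{k+1}),\qquad M=E[p](-a'),
$$
where $g$ acts on the second factor by $f(t)\mapsto\exp(\beta_x(g)t)f(\omega(g)t)$.

The group $S_1(a,k+1)$ is the kernel of the localization map
$$
u_x:R(C_x)\maps Y:=H^1(\Qp,C_x)/W_1(a,k+1),
$$
whose target is independent of $x$. The submodules $t^jC_x$ filter both sides. By Propositions \ref{prop:relaxed} and \ref{prop:lattice}, the graded pieces are lines indexed by $0\leq j\leq k$, and on the $j$-th piece $u_x$ has kernel $S_1(a'-j,1)$. Fix a basis of $Y$ adapted to the filtration and generators $z_j$ of $R(M(j))$. Any lifts $Z_j(x)\in R(t^jC_x)$ of the $z_j$ form a basis of $R(C_x)$.

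In these bases the matrix $(u_{ij}(x))$ of $u_x$ is lower triangular. Its diagonal entries are independent of $x$ and vanish exactly for $j=0$ and $j=k$. So row $0$ and column $k$ are zero. Define
$$
\Delta_a(x)=\det\big(u_{ij}(x)\big)_{1\leq i\leq k,\ 0\leq j\leq k-1}.
$$
This does not depend on the choice of lifts. If $\Delta_a(x)\neq0$, then $S_1(a,k+1)=S_1(a,1)$.

\begin{lemma}
\label{lemma:poly}
Let $\Sigma_0\subset\Sigma$ be finite. On vectors $x$ supported on $\Sigma_0$, the function $\Delta_a$ is a polynomial of degree at most $k$.
\end{lemma}

\begin{proof}
Take variables $s=(s_\ell)_{\ell\in\Sigma_0}$. Let ${\bf C}_j$ be the quotient of $M\otimes t^j\Fp[t,s]$ by the terms of total degree greater than $k$, with $g$ acting on the second factor by
$$
f(t,s)\longmapsto\exp\Big(\beta_p(g)t+\sum\beta_\ell(g)s_\ell\Big)f(\omega(g)t,\omega(g)s).
$$
By Proposition \ref{prop:relaxed}, $z_j$ lifts to a class ${\bf Z}_j\in R({\bf C}_j)$. We take $Z_j(x)$ to be its image under $s_\ell\mapsto x_\ell t$.

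Over $\Qp$, the module ${\bf C}_j$ is a direct sum indexed by the monomials $s^\nu$. On the summand of $s^\nu$, the specialization is $x^\nu$ times a map that is independent of $x$ and has image in $t^{j+|\nu|}C_x$. Hence $u_{ij}(x)$ is a polynomial of degree at most $i-j$. Each term of the determinant therefore has degree at most $k$.
\end{proof}

\begin{prop}
\label{prop:nonzero}
The function $\Delta_a$ is not identically zero.
\end{prop}

\begin{proof}
We may assume that $\Delta_a(0)=0$. Write $C=C_0$. The entries $u_{jj}$ with $0<j<k$ are non-zero. So at $x=0$ the $k\times k$ matrix defining $\Delta_a$ has corank one, its right null vector has non-zero first coordinate, and its left null vector has non-zero last coordinate. The right null vector gives a class $Z\in R(C)$ with non-zero image in $H^1(\Q,C/tC)$. The left null vector gives a functional on $Y$ that kills the image of $u_0$. By Proposition \ref{prop:relaxed}, this functional is the local pairing with a class $Z'\in R(C^*)$. It is non-zero on $H^1(\Qp,t^kC)$, so $Z'$ has non-zero image in $H^1(\Q,C^*/tC^*)$. We use the same letters for cocycles representing these classes.

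\emph{Step 1: the derivative.}
Let $\ell\in\Sigma$ and take $\Sigma_0=\{\ell\}$ in the proof of Lemma \ref{lemma:poly}. Write $Z=\sum y_jZ_j(0)$ and specialize $\sum y_j{\bf Z}_j$ at $s_\ell=\ve t$, where $\ve^2=0$. This gives a cocycle $Z+\ve Z_1$, unramified away from $p$, with
\begin{equation}
\label{eqn:deform}
Z_1(gg')=Z_1(g)+gZ_1(g')+\beta_\ell(g)\,t\,gZ(g').
\end{equation}
On $G_{\Qp}$ the cochain $Z_1$ is a cocycle. By the formula for the derivative of a determinant at a matrix of corank one,
\begin{equation}
\label{eqn:deriv}
\frac{\partial\Delta_a}{\partial x_\ell}(0)\neq0\iff\langle Z_1,Z'\rangle_p\neq0 .
\end{equation}

\emph{Step 2: reciprocity.}
Let $\EE=C\oplus\Fp$, with the action
$$
g(u,y)=\big(gu-\omega(g)\,y\,tZ(g),\ \omega(g)y\big).
$$
This module does not depend on $\ell$. We have dual exact sequences
$$
0\to C\to\EE\to\Fp(1)\to0,\qquad0\to\Fp\to\EE^*\to C^*\to0 .
$$
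They split over the inertia group at each prime $q\neq p$, since $Z$ is unramified there.

We claim that $Z'$ lifts to a class $\widetilde Z\in R(\EE^*)$. At $q\neq p$ the splitting shows that $Z'$ has an unramified local lift. At $p$ it has a local lift, since $H^2(\Qp,\Fp)=0$. The group $H^2(\Q,\Fp)$ injects into the sum of its localizations, so a global lift exists. At each $q\neq p$ this lift differs from an unramified one by a local character of order dividing $p$, and almost all of these characters are unramified. Correcting by a Dirichlet character proves the claim.

By (\ref{eqn:deform}), $\xi=(Z_1-\beta_\ell\,tZ,\ \beta_\ell)$ is a cocycle with values in $\EE$. It is unramified away from $p$ and $\ell$, and on $G_{\Qp}$ it equals $(Z_1,0)$. Global reciprocity gives
$$
\langle Z_1,Z'\rangle_p=-\langle\xi,\widetilde Z\rangle_\ell .
$$
The modules $C$ and $C^*$ have no cohomology over $\Q_\ell$. So the last pairing is the pairing of $\ell\in H^1(\Q_\ell,\Fp(1))$ with the unramified character $\widetilde Z_\ell\in H^1(\Q_\ell,\Fp)$. It is non-zero whenever $\widetilde Z_\ell\neq0$.

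\emph{Step 3: the choice of $\ell$.}
Let $H$ be the absolute Galois group of $\Q(E[p],\mu_{p^2},p^{1/p})$. We first show that the homomorphism $(Z,Z'):H\to C\oplus C^*$ is surjective. Its image is a $G_\Q$-submodule.

The quotients $C/tC=E[p](-a')$ and $C^*/tC^*=E[p](a)$ are irreducible. By (\ref{eqn:gap}) and the action of inertia at $p$, they are not isomorphic. The element $\iota$ is central in $G_\Q/H$ and acts on both by $-1$, so restriction to $H$ is injective on their first cohomology groups. Hence the image of $(Z,Z')$ maps onto $C/tC\oplus C^*/tC^*$. As $\Q(E[p])$ is tamely ramified at $p$, some $\tau\in G_\Q$ fixes $E[p]$ and moves $p^{1/p}$. On $C\oplus C^*$ the operator $\tau-1$ is nilpotent with image $tC\oplus tC^*$. Surjectivity follows by Nakayama's lemma.

Since $k\geq1$ we have $tC\neq0$. So we can choose $g_1,g_2\in H$ with $Z(g_2)=0$ and $\langle tZ(g_1),Z'(g_2)\rangle\neq0$. An element $g\in H$ acts on $\EE^*$ by $u'\mapsto u'+\langle tZ(g),\bar u'\rangle$, where $\bar u'$ is the image of $u'$ in $C^*$. Therefore $g_0=(g_2g_1)^{-1}g_1g_2$ acts trivially on $\EE^*$, and
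$$
\widetilde Z(g_0)=\widetilde Z(g_1g_2)-\widetilde Z(g_2g_1)=\langle tZ(g_1),Z'(g_2)\rangle
$$
is a non-zero element of $\Fp\subset\EE^*$.

As $\iota$ acts on $C^*$ by $-1$, we have $\EE^*=\Fp\oplus(\iota-1)\EE^*$. Also $\widetilde Z(g_0\iota)=\widetilde Z(g_0)+\widetilde Z(\iota)$. Hence one of $g=\iota$ and $g=g_0\iota$ satisfies $\widetilde Z(g)\notin(g-1)\EE^*$. Let $\ell$ be a large prime whose Frobenius is conjugate to $g$ in a finite Galois extension that contains $\Q(E[p],\mu_{p^2})$ and trivializes $\EE^*$ and $\widetilde Z$. Then $\ell\in\Sigma$ and $\widetilde Z_\ell\neq0$.

By Step 2 and (\ref{eqn:deriv}), $\Delta_a$ is a non-constant polynomial in $x_\ell$. Its degree is less than $p$, so it is not the zero function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\Delta$ be the product of the $\Delta_a$ over the degenerate $a$ with $0\leq a<p-1$. The gaps $k$ attached to these $a$ add up to $p-1$. By Lemma \ref{lemma:poly} and Proposition \ref{prop:nonzero}, for every sufficiently large finite $\Sigma_0\subset\Sigma$ the function $\Delta$ is given on $\Fp^{\Sigma_0}$ by a non-zero polynomial of degree at most $p-1$. By the Schwartz--Zippel lemma, it is non-zero at $p^{\#\Sigma_0-1}$ points or more. Thus $\Delta(x)\neq0$ for infinitely many $x$.

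Take such an $x$ and let $m=m(x)$. Suppose that $z\in\Sel(A_1^0)$ has depth $d\geq2$. Then $a'=d-1$ is degenerate. Let $a\geq0$ be the preceding degenerate integer and let $k=a'-a$. The image of $z$ in $\Sel(A_1^a)$ has depth $k+1\geq2$. So it lies in $S_1(a,k+1)$ but not in $S_1(a,1)$. These groups depend only on $a$ modulo $p-1$, so this contradicts $\Delta(x)\neq0$. Hence $\Sel(A_1^0)=S_1(0,1)$, which has order $p$. By (\ref{eqn:three}), hypothesis (3) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFKS} J. Coates, T. Fukaya, K. Kato and R. Sujatha, \emph{Root numbers, Selmer groups, and non-commutative Iwasawa theory}, J. Algebraic Geom. 19 (2010).

\bibitem{DT} H. Darmon and Y. Tian, \emph{Heegner points over towers of Kummer extensions}, Canad. J. Math. 62 (2010).

\bibitem{Dokchitser} V. Dokchitser, \emph{Root numbers of non-abelian twists of elliptic curves}, Proc. London Math. Soc. 91 (2005).

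\bibitem{FL} B. Forr\'as and A. Lei, \emph{Iwasawa theory of CM elliptic curves at potentially supersingular primes}, arXiv:2609.13063.

\bibitem{Fukuda} T. Fukuda, \emph{Remarks on $\Zp$-extensions of number fields}, Proc. Japan Acad. Ser. A 70 (1994).

\bibitem{HV} Y. Hachimori and O. Venjakob, \emph{Completely faithful Selmer groups over Kummer extensions}, Doc. Math., Extra Volume Kato (2003).

\bibitem{Honda} T. Honda, \emph{On the theory of commutative formal groups}, J. Math. Soc. Japan 22 (1970).

\bibitem{IP} A. Iovita and R. Pollack, \emph{Iwasawa theory of elliptic curves at supersingular primes over $\Zp$-extensions of number fields}, J. Reine Angew. Math. 598 (2006).

\bibitem{IL} E. Isik and A. Lei, \emph{On the growth of Tate--Shafarevich groups of $p$-supersingular abelian varieties of ${\rm GL}_2$-type over $\Zp$-extensions of number fields}, arXiv:2510.11511.

\bibitem{KO} T. Kitajima and R. Otsuki, \emph{On the plus and the minus Selmer groups for elliptic curves at supersingular primes}, Tokyo J. Math. 41 (2018).

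\bibitem{KMR} Z. Klagsbrun, B. Mazur and K. Rubin, \emph{Disparity in Selmer ranks of quadratic twists of elliptic curves}, Ann. of Math. 178 (2013).

\bibitem{Kobayashi} S. Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. 152 (2003).

\bibitem{Kurihara} M. Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an elliptic curve with supersingular reduction I}, Invent. Math. 149 (2002).

\bibitem{LZ} A. Lei and S. L. Zerbes, \emph{Signed Selmer groups over $p$-adic Lie extensions}, J. Th\'eor. Nombres Bordeaux 24 (2012).

\bibitem{MR} B. Mazur and K. Rubin, \emph{Finding large Selmer rank via an arithmetic theory of local constants}, Ann. of Math. 166 (2007).

\bibitem{MRS} B. Mazur, K. Rubin and A. Silverberg, \emph{Twisting commutative algebraic groups}, J. Algebra 314 (2007).

\bibitem{Milne} J. S. Milne, \emph{Arithmetic duality theorems}, Academic Press, 1986.

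\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{PR} B. Perrin-Riou, \emph{Arithm\'etique des courbes elliptiques \`a r\'eduction supersinguli\`ere en $p$}, Experiment. Math. 12 (2003).

\bibitem{Pollack} R. Pollack, \emph{An algebraic version of a theorem of Kurihara}, J. Number Theory 110 (2005).

\bibitem{PoonenRains} B. Poonen and E. Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. 25 (2012).

\bibitem{Smith} A. Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.

\bibitem{Sprung} F. Sprung, \emph{The \v Safarevi\v c--Tate group in cyclotomic $\Zp$-extensions at supersingular primes}, J. Reine Angew. Math. 681 (2013).

\bibitem{Wintenberger} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

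\end{thebibliography}

\end{document}
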